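\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\qr}{\mathbb R^d_\theta}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\tn}[1]{|||#1|||}
\def\qd{\,{\mathchar'26\mkern-12mu d}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Sharp Remainder Estimates for Quantized Derivatives\\ on Quantum Euclidean Spaces}
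\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the rate of convergence in Tian's asymptotic formula for the singular values of quantized derivatives on $\qr$. For Schwartz elements, the relative error in the $n$-th singular value is $O(n^{-2/d})$ if $\det\theta\ne0$ and $d\ge4$. It is $O(n^{-1/d})$ in all other cases, except that the upper bound for the commutative plane is left open. For no $\theta$ can these rates be improved. The proof combines complex dilation with a sum rule for double commutators.
\end{abstract}

\noindent\textbf{Keywords.} Quantum Euclidean space, quantized derivative, Weyl law, sharp remainder

\noindent\textbf{MSC codes.} 35P20, 47B10, 58B34

\section{Introduction}
In Connes' calculus \cite{Con}, the differential of an element $x$ is the commutator $\qd x=[\operatorname{sgn}\mathcal D,x]$ with the sign of a Dirac operator, and its size is measured by the singular values $\mu(n,\qd x)$. On $\R^d$, $d\ge2$, these are $O(n^{-1/d})$ exactly when $\nabla x\in L_d$ \cite{CST,LMSZ}. Frank, Sukochev and Zanin \cite{FSZ} showed that $n^{1/d}\mu(n,\qd x)$ then converges, and Sukochev, Xiong and Zanin \cite{SXZ} did the same on quantum tori. This paper is about the speed of that convergence on quantum Euclidean spaces.

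Let $d\ge2$ and let $\theta$ be a real antisymmetric $d\times d$ matrix. The von Neumann algebra $L_\infty(\qr)$ is generated by the unitaries
$$(U(t)F)(u)=e^{-\frac\ii2\langle t,\theta u\rangle}F(u-t),\qquad F\in L_2(\R^d).$$
The Schwartz space $\mathcal S(\qr)$ consists of the operators $x=\int f(t)U(t)\,dt$ with $f\in\mathcal S(\R^d)$, and the trace is $\tau_\theta(x)=(2\pi)^df(0)$. Let $D_j$ be multiplication by $u_j$ and put $\partial_jx=[D_j,x]$. The space $\dot W^1_d(\qr)$ is defined by the conditions $\partial_jx\in L_d(\qr)$. With Pauli matrices $\gamma_j$ of size $2^{\lfloor d/2\rfloor}$, set $\mathcal D=\sum\gamma_j\otimes D_j$, $\qd x=[\operatorname{sgn}\mathcal D,1\otimes x]$, and
$$\tn x^d=\int_{\Sp}(\tr\otimes\tau_\theta)\Big|\sum_j\gamma_j\otimes\Big(\partial_jx-\omega_j\sum_l\omega_l\partial_lx\Big)\Big|^d\,d\omega.$$

McDonald, Sukochev and Xiong \cite{MSX20,MSX23} characterized the estimate $\mu(n,\qd x)=O(n^{-1/d})$ in terms of $\dot W^1_d(\qr)$. For $\det\theta\neq0$, Tian \cite{Tian} proved that
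\begin{equation}\label{limit}
\lim_{n\to\infty}n^{1/d}\mu(n,\qd x)=\kappa_d\tn x,\qquad x\in\dot W^1_d(\qr).
\end{equation}
Pang, Wang and Zhang \cite{PWZ} have since extended the underlying Weyl law to all $\theta$ and applied it to fractional Laplacians. McDonald, Xiong and Zhang \cite{MXZ} have treated operator-valued symbols. These results concern the leading term. To our knowledge, no remainder estimate for \eqref{limit} was known for $\theta\ne0$.

\subsection{Main results}
Put $r=2$ if $\det\theta\ne0$ and $r=1$ otherwise, and let
$$\kappa_d=\frac1{2\pi d^{1/d}},\qquad
\nu=\min\Big(r,\frac d2\Big)=\begin{cases}2,&\det\theta\ne0\text{ and }d\ge4,\\1,&\text{otherwise.}\end{cases}$$

\begin{thm}\label{main1}
Suppose that $\theta\ne0$ or $d\ge3$. For every $x\in\mathcal S(\qr)$,
$$n^{1/d}\mu(n,\qd x)=\kappa_d\tn x+O(n^{-\nu/d}).$$
\end{thm}

\begin{thm}\label{main2}
Let $d\ge2$ and let $\theta$ be arbitrary.
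\begin{enumerate}
\item[(i)] There is $x\in\mathcal S(\qr)$ for which $n^{1/d}\mu(n,\qd x)-\kappa_d\tn x$ is not $o(n^{-\nu/d})$.
\item[(ii)] For every positive sequence $\e_n\to0$, there is $x\in L_\infty(\qr)\cap\dot W^1_d(\qr)$ for which this difference is not $O(\e_n)$.
\end{enumerate}
\end{thm}

\begin{remark}
Thus the exact exponent is determined for every $\theta\ne0$, and in particular on the whole range of \cite{Tian}. For $d\ge4$, a nondegenerate deformation doubles the exponent of $\R^d$. We do not prove the upper bound for $d=2$, $\theta=0$.

Theorem \ref{main1} implies \eqref{limit} by the density argument in \cite{Tian}, and Theorem \ref{main2}(ii) shows that no rate survives this step. Our $\kappa_d$ agrees with the normalization in \cite{MXZ,PWZ}. The value of $\kappa_d^d$ printed in \cite{Tian} has an extra factor $2^{d/2-1}\Gamma(d/2)$, because the denominator $(d-2)(d-4)\cdots2$ is omitted from the residue computed there.
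\end{remark}

We deduce Theorem \ref{main1} from a Weyl law for pseudo-differential operators. In Section \ref{phase} we define a Weyl quantization $\Op$ of matrix symbols on $\R^k_y\times\R^d_\xi$, where $k=\dim\ker\theta$. Let $\mathfrak S$ be the space of Schwartz functions of $y$ with values in rapidly decreasing matrices.

\begin{defi}
A smooth function $\sigma:\R^d\to\mathfrak S$ is a \emph{classical symbol} if there are smooth $\sigma_j:\R^d\setminus\{0\}\to\mathfrak S$, $j\ge1$, homogeneous of degree $-j$, such that for all $J$ and $\alpha$,
$$\partial_\xi^\alpha\Big(\sigma-\sum_{j\le J}\sigma_j\Big)=O(|\xi|^{-J-1-|\alpha|})\quad\text{in }\mathfrak S.$$
\end{defi}

Let $n_+(h,T)$ be the number of eigenvalues of $T$ greater than $h$.

\begin{thm}\label{main3}
Suppose that $\theta\ne0$ or $d\ge3$. Let $\sigma$ be a self-adjoint classical symbol with $\sigma_1$ even and $\sigma_2$ odd in $\xi$. Set
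$$c_0=\frac1{d(2\pi)^d}\iint_{\R^k\times\Sp}\tr(\sigma_1)_+^d,\qquad
c_2=\frac1{(2\pi)^d}\iint_{\R^k\times\Sp}\tr\big(\sigma_3(\sigma_1)_+^{d-3}\big),$$
with $c_2:=0$ if $d\le3$. Then
$$\limsup_{h\to0}h^{-\nu}\big|h^dn_+(h,\Op\sigma)-c_0-c_2h^2\big|\le C,$$
where $C$ depends on $\sigma$ only through bounds for finitely many seminorms of $\sigma_1,\sigma_2$ in $C^\infty(\Sp;\mathfrak S)$.
\end{thm}

The exponents $1$ and $2$ are those of H\"ormander's law for elliptic operators \cite{H68} and of the Helffer--Robert law for globally elliptic operators \cite{He}. Sharp remainders for microhyperbolic systems are due to Ivrii \cite{Iv}; see \cite{ADF} for a stationary approach and \cite{DR} for operators of negative order. The difficulty here is that $\sigma_1$ is a compact operator whose eigenvalues may cross, vanish and accumulate at zero. Thus all frequencies $|\xi|\lesssim h^{-1}$ contribute, and in low dimensions their errors must be summed without even a logarithmic loss.

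We add an absorbing potential and apply complex dilation \cite{AC}. The derivative of the resolvent trace with respect to the dilation is an exact bracket expression, as in Bellissard's differentiation with respect to a magnetic field \cite{Be}. We bound it by a sum rule of Thomas--Reiche--Kuhn type (compare \cite{HS}). The passage to eigenvalues adapts the Tauberian argument of Pleijel \cite{Pl} and a representation of the spectral shift due to Pushnitski \cite{Pu}.

Section \ref{prelim} sets up the calculus. Sections \ref{comm} and \ref{trace} compare the resolvent trace with its classical value. Section \ref{special} counts the eigenvalues of a model operator. Theorems \ref{main3} and \ref{main1} are proved in Section \ref{general}, and Theorem \ref{main2} in Section \ref{sharp}.

\textbf{Notation:} We write $\jp\xi=(1+|\xi|^2)^{1/2}$, and $\|\cdot\|_p$ is the Schatten quasi-norm. The constants implicit in $\lesssim$ do not depend on $h$ or on the parameters $\e,\ph,t,v,\lambda$ introduced below.

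\section{Preliminaries}\label{prelim}
\subsection{Singular values}
Let $n(h,T)=n_+(h,|T|)$. We use the standard facts \cite{BS}
\begin{equation}\label{fan}
n_+(h+h',T+S)\le n_+(h,T)+n(h',S),\qquad
n(h,T)=n_+\Big(h,\begin{pmatrix}0&T\\T^*&0\end{pmatrix}\Big),
\end{equation}
the first for self-adjoint $S,T$. For $c>0$,
\begin{equation}\label{invert}
h^dn(h,T)=c^d+O(h^\nu)\iff n^{1/d}\mu(n,T)=c+O(n^{-\nu/d}),
\end{equation}
and the same equivalence holds with $o$ in place of $O$.

\subsection{Quantum Euclidean space: phase space}\label{phase}
After an orthogonal change of variables, $\theta=\theta'\oplus0$ with $\theta'$ invertible of size $2m=d-k$. We have $U(t)=e^{\ii\langle t,X\rangle}$ with $X=\ii\nabla_u-\frac12\theta u$, so $[X_j,X_l]=\ii\theta_{jl}$ and $[X_j,D_l]=\ii\delta_{jl}$. Put
$$Q=\big(-\theta'^{-1}(X_1,\dots,X_{2m}),\,0\big),\qquad\hat\xi=D-Q,\qquad\hat y=(X_j)_{j>2m}.$$
The only nontrivial commutators among these operators are
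$$[\hat\xi_j,\hat\xi_l]=-[Q_j,Q_l]=\ii(\theta'^{-1})_{jl}\quad(j,l\le2m),\qquad[\hat y_j,\hat\xi_j]=\ii\quad(j>2m).$$
By the Stone--von Neumann theorem, $L_2(\R^d)=L_2(\R^{m+k})\otimes L_2(\R^m)$, with $\hat y,\hat\xi$ acting on the first factor and $Q$ on the second (compare \cite[Section 6]{LSZ}). We regard operators on $L_2(\R^m)$, or on finitely many copies of it, as matrices $(a_{nn'})_{n,n'\ge1}$ in the Hermite basis ordered by degree.

An element $x\in\mathcal S(\qr)$ now has the form $x(\hat y)$ with $x(\cdot)\in\mathfrak S$, and conversely. Normalize $dy$, which is a point mass if $k=0$, so that $\tau_\theta(x)=\int\tr x(y)\,dy$. Let $\Op(a)=a(\hat y,\hat\xi)$ be the Weyl quantization. Then
\begin{equation}\label{tr}
\Tr\Op(a)=(2\pi)^{-d}\iint\tr a\,dy\,d\xi.
\end{equation}
The constant is fixed by $\Tr(xg(D))=(2\pi)^{-d}\tau_\theta(x)\int g$, which is read off from the integral kernel.

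\subsection{Quantum Euclidean space: calculus}
Let $h>0$ be small, and put
$$\rho_0=h^{3/5},\qquad\rho=(\rho_0^2+|\zeta|^2)^{1/2}.$$
A \emph{weight} $\fm(y,\zeta)$ is built from $\rho,\jp y,\jp\zeta$ and positive parameters by a bounded number of sums, products and fixed real powers. A scalar symbol is in $S(\fm)$ if $|\partial_y^\alpha\partial_\zeta^\beta a|\lesssim_{\alpha,\beta}\fm\rho^{-|\beta|}$. For $0<\e\le h$, set
$$\Op_\e(a)=\Op(a(y,\e\xi)),\qquad\|A\|_{(p)}=\e^{d/p}\|A\|_p.$$
If $a\in S(\fm)$ and $a'\in S(\fm')$, then
\begin{gather}
\Op_\e(a)\Op_\e(a')-\Op_\e(aa')\in\Op_\e S\big(\fm\fm'(\e/\rho)^r\big),\label{C1}\\
\|\Op_\e(a)\|_{(p)}\lesssim\|\fm\|_{L_p(dy\,d\zeta)},\qquad0<p\le\infty.\label{C2}
\end{gather}
The first is \cite[Theorem 18.5.4]{H85} for the metric $dy^2+\rho^{-2}d\zeta^2$, $\zeta=\e\xi$. This metric and the weights have uniform structure constants, and the Planck function is $O((\e/\rho)^r)=O(h^{2/5})$.

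For the second, cut $a(y,\e\xi)$ into pieces on unit cubes. This writes it as $\sum\fm_ja_j$, where $\fm_j$ is a value of the weight on the $j$-th cube and the $a_j$ are translates of a bounded family in $C_c^\infty$. The map $(c_j)\mapsto\sum c_j\Op(a_j)$ is bounded from $\ell_p$ to the Schatten $p$-class. This holds for $p\le1$ by the $p$-triangle inequality, for $p=\infty$ by the Calder\'on--Vaillancourt theorem, and for the other $p$ by interpolation. The argument only needs all derivatives in $(y,\xi)$ to be bounded by a temperate weight.

A matrix symbol is in $S(\fm)$ if each seminorm, summed over its entries, is bounded. It is in $S_\infty(\fm)$ if $(nn'\jp y)^Na_{nn'}$ is bounded in $S(\fm)$ for every $N$. Summing over entries extends \eqref{C1} and \eqref{C2} to matrices. For $p<1$ we require rapidly decreasing entries.

\subsection{A model symbol}
From here to the end of Section \ref{proof3}, we assume the hypotheses of Theorem \ref{main3}. In particular, $d\ge3$ if $r=1$. Let $q=100d$, let $\Lambda$ be a large constant, and put
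$$\psi=e^{-(\rho_0/|\zeta|)^q},\qquad\chi=e^{-(|\zeta|/\Lambda)^q},$$
$$a=\psi\sum_{j=1}^9h^{j-1}\sigma_j,\qquad a'=(1-\chi)a,\qquad b=\chi a(1-a')^{-1}.$$
These matrices commute, and they satisfy the Birman--Schwinger type identity
\begin{equation}\label{cong}
1-a=(1-a')^{1/2}(1-b)(1-a')^{1/2}.
\end{equation}
For each of these functions $f$, the dilate $f_z(y,\zeta)=f(y,z\zeta)$ continues holomorphically to $|\arg z|<\pi/(4q)$. We write $f^\ph=f_{e^{\ii\ph}}$.

\begin{lem}\label{model}
Let $|\ph|\le\pi/(8q)$ and $u=h\rho^{-2}$. Then $b^\ph\in S_\infty(\rho^{-1}\jp\zeta^{-N})$ for every $N$. Moreover, with constants independent of $\Lambda$,
$$e^{\ii\ph}b^\ph-b\in\ph\,S_\infty(\Lambda^{-1}+u+u^3).$$
\end{lem}
\begin{proof}
Since $\psi$ is flat at zero, the $j$-th term of $a^\ph$ lies in $S_\infty(h^{j-1}\rho^{-j})$. The terms with $j\ge2$ contribute an element of $\ph S_\infty(u)$ to $e^{\ii\ph}a^\ph-a$. The first term contributes
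$$(\psi^\ph-\psi)\sigma_1\in\ph S_\infty(\rho^{-1}(\rho_0/\rho)^5)=\ph S_\infty(u^3).$$
Throughout the sector, $1-\chi\in S((1+\Lambda/\rho)^{-q})$. Hence $a'$ and $aa'$ belong to $S_\infty(\Lambda^{-1})$. If $F$ is holomorphic near zero and $F(0)=0$, we can write $F(a')=F'(0)a'+a'F_2(a')a'$ with $F_2$ holomorphic. For large $\Lambda$ this shows that $F(a')$ lies in the same classes $S_\infty$ as $a'$. The first claim follows, and so does
$$b-a=-a'+\chi aa'(1-a')^{-1}\in S_\infty(\Lambda^{-1}).$$
Cauchy's estimate in $z$, applied to $z(b-a)_z$, finishes the proof.
\end{proof}

The contributions of $\sigma_3,\dots,\sigma_9$ to these bounds carry an extra factor $h/\rho\le h^{2/5}$. So, once $h$ is small enough in terms of $\sigma$, the constants in Sections \ref{comm}--\ref{special} depend only on $\sigma_1,\sigma_2$, as required in Theorem \ref{main3}.

\section{Commutator estimates}\label{comm}
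Set $\gamma=r+\frac32$, $N=1000d$ and $\Omega=(\jp y\jp\zeta)^{-N/10}$. The absorbing potential is the diagonal matrix $W$ with entries
$$W_n=w\cdot(n\jp y\jp\zeta)^{-N},\qquad w=h^r\rho^{-\gamma}+h^3\rho^{-6}\le2\rho^{-1}.$$
It too continues holomorphically under dilation. The parameters range over
$$|v-\ii|\le\tfrac12,\qquad t\ge0,\qquad z=\e e^{\ii\ph},\qquad0<\e\le h,\qquad0\le\ph\le\ph_0,$$
where $\ph_0$ is a small constant. Define
$$c=1+vh^r+\ii t,\qquad\ell=c+vW-b,\qquad L=\Op(\ell_z)=\Op_\e(\ell^\ph),\qquad\eta=h^r+\ph+t.$$
Lemma \ref{diss} below shows that $R=L^{-1}$ exists.

Let $\delta_j=\ii[\hat\xi_j,\cdot]$, and let $\nabla_j$ be the derivation that acts on symbols as $\partial/\partial\xi_j$. A \emph{word of degree one} is $R(\delta_jL)R(\nabla_jL)R$ or $R(\nabla_jL)R(\delta_jL)R$. A \emph{word of degree two} is a product $RL_1R\cdots L_pR$ in which four derivations $\delta_j,\nabla_j,\delta_l,\nabla_l$ are distributed among copies of $L$, with one or two in each $L_i$.

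\begin{thm}\label{words}
Let $\Gamma=1$ if $d\ge3$ and $\Gamma=h^{-0.9}$ if $d=2$. Words $\mathcal W_1$ of degree one satisfy
$$\|\mathcal W_1\|_{(1)}\lesssim\Gamma\e^r(\eta^{-2}+\eta^{-19/7}).$$
For $\e=h$, words $\mathcal W_2$ of degree two satisfy
$$\|\mathcal W_2\|_{(1)}\lesssim\Gamma h^{1.1r}(1+\eta)\eta^{-3.1}.$$
\end{thm}

We first normalize $L$. Put
$$Y=\eta+W,\qquad P=\Op_\e(Y^{-1/2}),\qquad P'=\Op_\e(Y^{1/2}),\qquad\tilde L=e^{\ii\ph}PLP=H+\ii J,$$
with $H,J$ self-adjoint. Applying \eqref{C1} and \eqref{C2} to each diagonal entry shows that $PP'$ and $P'P$ equal $1+O(h^{2/5})$, and that $\|P\|_\infty^2\lesssim\eta^{-1}$.

For $0\le\beta\le0.9$, let $M_\beta=\eta^{\beta-1}\rho^{-1}w^{-\beta}$. From $Y_n\ge\eta^{1-\beta}W_n^\beta$, $w\le2/\rho$ and Lemma \ref{model}, we get
\begin{equation}\label{M}
W_n/Y_n\lesssim M_\beta\Omega n^{-2},\qquad Y^{-1/2}(\ell^\ph-c)Y^{-1/2}\in S(M_\beta\Omega).
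\end{equation}
We also have $|c|\lesssim1+\eta$ and $W_n/Y_n\le(W_n/h^r)^{1/6}\lesssim\rho^{-1}\Omega n^{-2}$. Therefore
\begin{equation}\label{const}
|c|\eta^{-1}W_n/Y_n\lesssim M_0\Omega n^{-2}.
\end{equation}
Since $Y_n^{-1/2}-\eta^{-1/2}\in S(\eta^{-1/2}W_n/Y_n)$, it follows that
\begin{equation}\label{Lt}
\tilde L-e^{\ii\ph}c/\eta\in\Op_\e S(M_0\Omega).
\end{equation}

\begin{lem}\label{diss}
We can fix $\Lambda$ and $\ph_0$ so that $\frac1{10}\le J\lesssim1$ for small $h$. The same bounds hold pointwise for $Y^{-1/2}\im(e^{\ii\ph}\ell^\ph)Y^{-1/2}$. Moreover, $\tilde L^{-1}=GBG$, where $G=(1+H^2)^{-1/4}$ and $\|B\|_\infty\lesssim1$.
\end{lem}
\begin{proof}
For small $\ph_0$, the symbol $j_n=\im(e^{\ii\ph}(c+vW_n^\ph))$ lies in $S(Y_n)$ and is at least $Y_n/4$. So $j_n/Y_n-\frac18$ has a square root in $S(1)$. By \eqref{C1}, the contribution of the $j_n$ to $J$ is bounded, and is at least $\frac18-o(1)$.

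By Lemma \ref{model} and $b=b^*$, the contribution of $b$ has norm
$$\lesssim\sup_\zeta\frac{\ph(\Lambda^{-1}+u+u^3)}{\eta+w\jp\zeta^{-N}}\lesssim\Lambda^{-1}+\ph_0^{1/3}+h.$$
Here we used $w\ge u^3$ and $\ph+u^3\ge\ph^{2/3}u$ for $|\zeta|\le1$, and $u\le h$ for $|\zeta|\ge1$. This proves the bounds on $J$. The same computation gives the pointwise bounds.

In particular, $\|\tilde L^{-1}\|_\infty\le10$. For the last claim, use
$$\tilde L^{-1}=R_0-R_0VR_0+R_0V\tilde L^{-1}VR_0,\qquad R_0=(H+\ii)^{-1},\quad V=\ii(J-1).\qedhere$$
\end{proof}

The next lemma is the sum rule.

\begin{lem}\label{sum}
Let $H_1$ and $A$ be bounded self-adjoint operators, with $H_1$ a scalar plus a trace class operator. Put $G_1=(1+H_1^2)^{-1/4}$. Then
$$\|G_1[A,H_1]G_1\|_2^2\le\tfrac\pi2\|[A,[A,H_1]]\|_1.$$
\end{lem}
\begin{proof}
In an eigenbasis of $H_1$, with eigenvalues $\lambda_i$,
$$\Tr\big(\arctan(H_1)[A,[A,H_1]]\big)=\sum_{i,j}|A_{ij}|^2(\lambda_i-\lambda_j)(\arctan\lambda_i-\arctan\lambda_j).$$
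Now $|\arctan s-\arctan s'|\ge|\sin(\arctan s-\arctan s')|=|s-s'|/(\jp s\jp{s'})$.
\end{proof}

Let $\dd=\ii[\Op_\e(g),\cdot]$, with $g$ a real scalar symbol of at most linear growth. We say that $\dd$ has \emph{size} $\fg$ if it maps $\Op_\e S(\fm)$ into $\Op_\e S(\fg\fm)$ for all weights $\fm$. Put $Z(\dd)=GP(\dd L)PG$, and define $Z(\dd\dd')$ in the same way. By \eqref{M},
\begin{equation}\label{triv}
\|Z(\dd)\|_{(p)}\lesssim\|\fg M_\beta\Omega\|_{L_p},\qquad
\|Z(\dd\dd')\|_{(p)}\lesssim\|\fg\fg'M_\beta\Omega\|_{L_p}\qquad(p\ge1).
\end{equation}
For $p=2$ the sum rule saves one factor $M_0$ in the square of the norm.

\begin{lem}\label{HSlem}
We have $\|Z(\dd)\|_{(2)}^2\lesssim I:=\iint\fg^2M_0\Omega\,dy\,d\zeta$.
\end{lem}
\begin{proof}
With $S=(\dd P)P^{-1}$,
$$e^{\ii\ph}P(\dd L)P=\dd H+\ii\,\dd J-S\tilde L-\tilde LS^*.$$
By \eqref{Lt}, $\|\dd^2\tilde L\|_{(1)}\lesssim I$. Lemma \ref{sum} and the identity $\|\dd J\|_2^2=-\Tr(J\dd^2J)$ therefore handle the first two terms. If $g$ is unbounded, we apply them after cutting off $g$ outside a large ball. By the decay of $\Omega$, the first and second commutators converge in trace norm as the ball grows.

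Since $G^2\tilde L^*$ is uniformly bounded,
$$\|S\tilde LG\|_2^2=\Tr(S^*S\tilde L\,G^2\tilde L^*)\lesssim\|S^*S\tilde L\|_1\lesssim\|P'(\dd P)^2LP\|_1.$$
The $n$-th entry of $\dd P$ has its symbol in both $S(\fg Y_n^{-1/2})$ and $S(\fg\eta^{-1/2}W_n/Y_n)$. Write $L=(L-c)+c$. For $L-c$, use the first class twice and \eqref{M}. For $c$, use each class once and \eqref{const}. This gives $P'(\dd P)^2LP\in\Op_\e S(\fg^2M_0\Omega)$, as needed. The term $\tilde LS^*$ is treated in the same way, with $L^*$ in place of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{words}]
We have $R=e^{\ii\ph}PGBGP$. So the trace norm of a word is at most $C\eta^{-1}$ times a H\"older product of norms of the corresponding operators $Z$.

Each of $\delta_j,\nabla_j$ has size $\e/\rho$, except that $\delta_j=\partial/\partial y_j$ has size $1$ when $j>2m$. We assign exponents as follows, so that $(\e/\rho)^\alpha$ is always a valid size.
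$$\begin{array}{l|cc}
&\alpha&\beta\\\hline
r=2:\ \delta_j,\nabla_j&1&0.45\\
r=1,\ j>2m:\ \nabla_j&1&0.85\\
r=1,\ j>2m:\ \delta_j&0&0.05\\
r=1,\ j\le2m:\ \delta_j,\nabla_j&1/2&0.45
\end{array}$$
For each pair $\delta_j,\nabla_j$, the $\alpha$'s add up to $r$ and the $\beta$'s add up to $0.9$.

\emph{Localization.} Take a smooth dyadic partition of unity $\sum_\lambda\vartheta_\lambda(\zeta)=1$, $\lambda=\rho_0,2\rho_0,4\rho_0,\dots$, with $\rho\asymp\lambda$ on the support of $\vartheta_\lambda$. The generator $g$ of $\dd$ is a linear form. It lies in $S(\jp y)$ in the second row of the table and in $S(\rho/\e)$ in the other rows. Replacing $g$ by $\vartheta_\lambda g$ gives a decomposition $\dd=\sum\dd_\lambda$. In the first three rows, \eqref{C1} shows that $\dd_\lambda$ has size $\jp y(\e/\rho)^\alpha(\lambda/\rho+\rho/\lambda)^{-N}$. By Lemma \ref{HSlem} and \eqref{triv}, for any $\beta\in[0,0.9]$,
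\begin{equation}\label{loc}
\|Z(\dd_\lambda)\|_{(2)}^2\lesssim\eta^{-1}(\e/\lambda)^{2\alpha}\lambda^{d-1}\jp\lambda^{-N/10},\qquad
\|Z(\dd_\lambda)\|_\infty\lesssim(\e/\lambda)^\alpha M_\beta|_{\rho=\lambda}.
\end{equation}

\emph{Degree one.} If $j\le2m$, Lemma \ref{HSlem} gives, for both derivations,
$$\|Z(\dd)\|_{(2)}^2\lesssim\e^2\eta^{-1}\iint\rho^{-3}\Omega\lesssim\Gamma\e^r\eta^{-1},$$
because the integral is $O(1)$ for $d\ge4$ and $O(\rho_0^{-1})$ for $d\le3$.

If $j>2m$, then $d\ge3$, and \eqref{triv} with $\beta=0$ gives $\|Z(\nabla_j)\|_{(7/5)}\lesssim\e/\eta$. For $\dd=\delta_j$, \eqref{loc} with $\beta=0$ gives
$$\|Z(\dd_\lambda)\|_{(7/2)}^{7/2}\lesssim\eta^{-5/2}\lambda^{d-5/2}\jp\lambda^{-N/10}.$$
Summing over $\lambda$, we get $\|Z(\delta_j)\|_{(7/2)}\lesssim\eta^{-5/7}$. This proves the first estimate.

\emph{Degree two.} Let $\e=h$, and suppose first that $d\ge3$. We use
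\begin{equation}\label{Mb}
M_\beta\le\eta^{-1}(\eta/h^r)^\beta\rho^{\gamma\beta-1}.
\end{equation}
With $\alpha,\beta$ from the table, define $E(\dd)>0$ by $E(\dd)^4=(1+\eta)\eta^{-3}h^{4\alpha}(\eta/h^r)^{2\beta}$. It suffices to prove
\begin{equation}\label{goal}
\|Z(\dd)\|_{(4)}\lesssim E(\dd),\qquad\|Z(\dd\dd')\|_{(2)}\lesssim E(\dd)E(\dd'),
\end{equation}
since the product of the four factors $E$ is $(1+\eta)h^{1.1r}\eta^{-2.1}$.

The number $s=d-3-4\alpha+2\gamma\beta$ equals $d-3.85$ if $r=2$ and $d-2.75$ if $r=1$, so it is positive. In the first three rows, \eqref{loc} gives
$$\|Z(\dd_\lambda)\|_{(4)}^4\le\|Z(\dd_\lambda)\|_{(2)}^2\|Z(\dd_\lambda)\|_\infty^2\lesssim E(\dd)^4\lambda^s\jp\lambda^{-N/10},$$
and the fourth roots are summable. In the last row, use \eqref{triv} with size $h/\rho$ and the weight $M_{0.725}$:
$$\|Z(\dd)\|_{(4)}^4\lesssim(h/\eta)^{1.1}\iint\rho^{-0.75}\Omega\lesssim E(\dd)^4.$$
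In every row, $\iint(h/\rho)^{4\alpha}M_\beta^2\Omega\lesssim E(\dd)^4$, because $s+1>0$. Since $M_{(\beta+\beta')/2}^2=M_\beta M_{\beta'}$, the second bound in \eqref{goal} follows from \eqref{triv} and the Cauchy--Schwarz inequality.

If $d=2$, then $r=2$, and we replace \eqref{Mb} by $M_\beta\le\eta^{-1}(\eta/h^3)^\beta\rho^{6\beta-1}$. Now $s=0.4$, and the same argument applies with $E(\dd)^4$ multiplied by $h^{-0.9}$.
\end{proof}

\section{A trace formula for the resolvent}\label{trace}
Write $R_z$ to show the dependence on $z$, and put
$$F(z)=z^d\Tr(R_z-c^{-1}),\qquad F_0=(2\pi)^{-d}\iint\tr(\ell^{-1}-c^{-1})\,dy\,d\zeta.$$

\begin{thm}\label{tracethm}
Uniformly for $|v-\ii|\le\frac12$, we have $\int_0^\infty|F(h)-F_0|\,dt\lesssim h^\nu$.
\end{thm}

\begin{lem}\label{euler}
The function $z^{-d}(z\partial_z)F$ is a fixed linear combination of traces of words of degree one. The function $z^{-d}(z\partial_z)^2F$ is a fixed linear combination of traces of words of degrees one and two.
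\end{lem}
\begin{proof}
Let $V=L-c$. Then $R-c^{-1}=-c^{-2}V+c^{-2}VRV$. This operator and its $z$-derivatives remain trace class after multiplication on both sides by monomials in $\hat y,\hat\xi$ of degree at most ten. This justifies the following computations.

Set $\mathcal EA=\frac12\sum_j(\hat\xi_j\nabla_jA+(\nabla_jA)\hat\xi_j)$. On symbols, $\mathcal E$ acts as $\xi\cdot\nabla_\xi$, and $\Tr\mathcal EA=-d\Tr A$. With $\mathcal N=z\partial_z-\mathcal E$, it follows that
$$(z\partial_z)^pF=z^d\Tr\mathcal N^pR,\qquad p=1,2.$$
Expanding the definition of $\mathcal E$ gives the exact identity
\begin{equation}\label{leib}
\mathcal N(AB)=(\mathcal NA)B+A\,\mathcal NB-\{A,B\},\qquad
\{A,B\}=\frac1{2\ii}\sum_j(\delta_jA\,\nabla_jB-\nabla_jA\,\delta_jB).
\end{equation}
Since $\mathcal NL=0$, applying \eqref{leib} to $LR=1$ yields $\mathcal NR=R\{L,R\}$. As $\dd R=-R(\dd L)R$, this is a combination of words of degree one.

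For $\dd=\delta_j$ or $\nabla_j$, the operator $\mathcal N(\dd L)$ equals $\dd L$ or $0$, according as $\dd$ differentiates in $\xi$ or in $y$. Applying \eqref{leib} repeatedly to the five factors of a word of degree one gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tracethm}]
We first check that $F(\e e^{\ii\ph_0})\to F_0$ as $\e\to0$, with $h,t,v$ fixed. Put $f=(\ell^{\ph_0})^{-1}-c^{-1}$. By Lemma \ref{diss} and the pointwise form of the formula for $R-c^{-1}$ above, $f\in S(\Omega)$ with constants depending on $h,t$. By \eqref{C1} and \eqref{C2},
$$\|L\Op_\e(c^{-1}+f)-1\|_{(1)}=O(\e).$$
Since $R$ is bounded uniformly in $\e$, \eqref{tr} shows that the limit is $(2\pi)^{-d}e^{\ii d\ph_0}\iint\tr f$. Cauchy's theorem in the radial variable identifies this with $F_0$.

Now integrate along the ray from $0$ to $he^{\ii\ph_0}$, and use Taylor's formula on the arc from $he^{\ii\ph_0}$ to $h$. Writing $F^{[p]}=(z\partial_z)^pF$, we obtain
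$$|F(h)-F_0|\le\int_0^h|F^{[1]}(\e e^{\ii\ph_0})|\frac{d\e}\e+\ph_0|F^{[1]}(he^{\ii\ph_0})|+\int_0^{\ph_0}\ph\,|F^{[2]}(he^{\ii\ph})|\,d\ph.$$
In the first two terms $\eta\asymp1+t$. By Lemma \ref{euler} and Theorem \ref{words}, their integrals in $t$ are $O(\Gamma h^r)$. The integral in $t$ of the last term is
$$\lesssim\Gamma\int_{h^r}^\infty\min(\eta,1)^2\Big(h^r(\eta^{-2}+\eta^{-19/7})+h^{1.1r}(1+\eta)\eta^{-3.1}\Big)d\eta\lesssim\Gamma h^r.$$
Finally, $\Gamma h^r\le h^\nu$.
\end{proof}

\section{Spectral asymptotics---the model symbol}\label{special}
The aim of this section is the following special case of Theorem \ref{main3}.

\begin{thm}\label{modelthm}
For each fixed $s\in\R$, $\;|h^dn_+(1+sh^r,\Op_hb)-c_0-c_2h^2|\lesssim_sh^\nu$.
\end{thm}

We need a Tauberian lemma and a computation of the phase space volume.

\begin{lem}\label{taub}
Let $\mathsf m$ be a positive measure on $\R$, let $\lambda_0\ge2$, and suppose that $\int|\lambda-\lambda_0|\,d\mathsf m\le\lambda_0^2E$. With arguments in $(0,\pi)$, put
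$$\mathcal U(v)=\frac1\pi\int\big(\arg(\lambda+v)-\arg(\lambda_0+v)\big)\,d\mathsf m(\lambda).$$
If $|\mathcal U(v)-\mathcal U(\ii)|\le E$ for $|v-\ii|\le\frac12$, then $|\mathsf m(-\infty,s)-\mathcal U(\ii)|\lesssim_sE$ for $s<\lambda_0/2$.
\end{lem}
\begin{proof}
Let $\mathsf m'$ be the restriction of $\mathsf m$ to $\lambda<\lambda_0/2$. Its mass is at most $2\lambda_0E$, and $\arg(\lambda_0+v)\lesssim1/\lambda_0$. For $\lambda\ge\lambda_0/2$, the integrand is $O(|\lambda-\lambda_0|/\lambda_0^2)$. Hence the harmonic function $\frac1\pi\int\arg(\lambda+v)\,d\mathsf m'$ equals $\mathcal U(\ii)+O(E)$ on the disc. The gradient estimate at the centre gives $|\int(\lambda+\ii)^{-1}d\mathsf m'|\lesssim E$. It remains to integrate against $\mathsf m'$ the relation
$$1_{\lambda<s}=\frac1\pi\Big(\arg(\lambda+\ii)-\frac\lambda{1+\lambda^2}\Big)+O_s\Big(\frac1{1+\lambda^2}\Big).\qedhere$$
\end{proof}

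\begin{lem}\label{volume}
We have $\big|(2\pi)^{-d}\iint n_+(1,a)\,dy\,d\zeta-c_0-c_2h^2\big|\lesssim h^\nu$.
\end{lem}
\begin{proof}
Fix $y$ and $\omega\in\Sp$. All errors below are uniform in $\omega$ and rapidly decreasing in $y$. In this proof $t$ is the radial variable. Put $A_j=\sigma_j(y,\omega)$ and
$$V(t)=t\,a(y,t\omega)-A_1,\qquad\Xi(t)=n_+(t,A_1+V(t))-n_+(t,A_1).$$
Since $\int_0^\infty n_+(t,A_1)t^{d-1}dt=\frac1d\tr(A_1)_+^d$, we have to evaluate $\int\Xi(t)t^{d-1}dt$.

Let $t_0=C_0h^{1/2}$. For complex $t$ with $|t|\ge t_0$ we have, in trace norm,
\begin{equation}\label{V}
V(t)=(h/t)A_2+(h/t)^2A_3+O_\sigma(|h/t|^3).
\end{equation}
Choose $C_0$, in terms of $\sigma_2$, so that $\|V'(t)\|_\infty\le\frac12$ there. Put $f(t)=t^{d-1}(1-(t_0/t)^d)^3$.

\emph{Low frequencies.} On an interval $[s,2s]$ we have $\pm V(t)\le B_s$, where
$$B_s=C\frac hs\Big(|A_2|+h^{2/5}\sum_{j=3}^9|A_j|\Big)+\min\big(1,(\rho_0/s)^q\big)|A_1|.$$
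Split $B_s$ spectrally at height $s$. The upper part has rank at most $\tr(B_s/s)^{1/4}$, and the lower part has trace at most $s\tr(B_s/s)^{1/4}$. The min-max principle and Lidskii's inequality give
$$\int_s^{2s}|\Xi|\,dt\lesssim s\tr(B_s/s)^{1/4}\lesssim s\Big((h/s^2)^{1/4}+s^{-1/4}\min\big(1,(\rho_0/s)^{q/4}\big)\Big).$$
Also $0\le t^{d-1}-f(t)1_{t>t_0}\le3\min(t^{d-1},t_0^d/t)$. Summing over dyadic $s$, we find
$$\Big|\int_0^\infty\Xi\,t^{d-1}dt-\int_{t_0}^\infty\Xi f\,dt\Big|\lesssim h^{d/2}+\rho_0^{d-1/4}\lesssim h^{d/2}.$$

\emph{High frequencies.} If $\re t\ge t_0$ and $\im t>0$, then $\|\im V(t)\|_\infty\le\frac12\im t$. So, with $R_0=(t-A_1)^{-1}$, the determinant $\Delta=\det(1-VR_0)$ has the holomorphic logarithm
$$\log\Delta=-\int_0^1\tr\big(V(t-A_1-sV)^{-1}\big)\,ds.$$
For all but finitely many real $t>t_0$, neither $A_1$ nor $A_1+V(t)$ has the eigenvalue $t$. At such a point, freezing $V$ at its value $V(t)$ does not change the boundary value of $\log\Delta$. Krein's formula \cite[Chapter 8]{Ya} therefore gives $\im\log\Delta(t+\ii0)=\pi\Xi(t)$. The exceptional points are at worst logarithmic singularities.

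Take $T=\sup\|A_1\|_\infty+2$, and let $\mathcal C$ be the polygonal path through $t_0$, $t_0+\ii T$, $T+\ii T$, $T$. Since $\Xi=0$ beyond $T$,
$$\int_{t_0}^\infty\Xi f\,dt=\frac1\pi\im\int_{\mathcal C}f\log\Delta\,dt.$$
The resolvents above are bounded by $2/\im t$, and they are bounded on $\re t=T$. Because $f$ has a triple zero at $t_0$, the product of $|f|$ with the norms of $j\le3$ resolvents is $O(|t|^{d-1-j})$ on $\mathcal C$. Hence we may replace $\log\Delta$ by $-\tr VR_0-\frac12\tr(VR_0)^2$, with an error
$$\lesssim h^3\int_{\mathcal C}|t|^{d-7}|dt|\lesssim h^{d/2}+h^2.$$
Keeping two terms of \eqref{V} in the first trace, and one in the second, costs $O_\sigma(h^3\int_{\mathcal C}|t|^{d-6}|dt|)=o(h^{d/2}+h^2)$. Put $f_j(t)=t^{-j}f(t)1_{t>t_0}$. By the residue theorem, what remains is
$$h\tr\big(A_2f_1(A_1)\big)+h^2\tr\big(A_3f_2(A_1)\big)+\frac{h^2}2\sum_{i,j}\frac{f_2(\lambda_i)-f_2(\lambda_j)}{\lambda_i-\lambda_j}|(A_2)_{ij}|^2.$$
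The sum is taken in an eigenbasis of $A_1$, with the derivative understood when $\lambda_i=\lambda_j$.

The first term is odd in $\omega$ and integrates to zero. The third is $O(h^2+h^{d/2})$, since $f_2$ has Lipschitz constant $O(1+t_0^{d-4})$. The second equals $h^2\tr(A_3(A_1)_+^{d-3})+o(h^2)$ if $d\ge4$, and is $o(h)$ if $d\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modelthm}]
Let $B=\Op_hb$, $\mathbf W=h^r+\Op_hW$ and $\lambda_0=h^{-r}$. Take $P$ with $\e=h$ and $\ph=t=0$. Then $P\mathbf WP=1+o(1)$, so $\mathbf W\gtrsim h^r$ and $\mathbf W^{-1/2}P^{-1}$ is uniformly bounded. Put
$$K=\mathbf W^{-1/2}(1-B)\mathbf W^{-1/2}=\lambda_0-\mathbf W^{-1/2}(B+\lambda_0\Op_hW)\mathbf W^{-1/2}.$$
Let $\mathsf m$ be $h^d$ times the eigenvalue counting measure of $K$. Define a matrix $K_0(y,\zeta)$ by the same formula, with symbols in place of operators. Let $\mathsf m_0$ be the integral of its counting measure against $(2\pi)^{-d}dy\,d\zeta$. By \eqref{M} and \eqref{const}, both measures give $|\lambda-\lambda_0|$ an integral $\lesssim h^{-r}\le\lambda_0^2h^\nu$.

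Let $\mathcal U$ and $\mathcal U_0$ be the corresponding functions in Lemma \ref{taub}. We claim that
$$\pi\mathcal U(v)=-\re\int_0^\infty F(h)\,dt,\qquad\pi\mathcal U_0(v)=-\re\int_0^\infty F_0\,dt.$$
Indeed, $\partial_t\log\det(L/c)=\ii\Tr(R-c^{-1})$. At $t=0$ we also have
$$\det(L/c)=\det(\mathbf W/h^r)\det\frac{K+v}{\lambda_0+v}.$$
So both sides of the first identity are $h^d$ times an argument of this determinant. They vary continuously when $B$ and $\Op_hW$ are multiplied by a common factor in $[0,1]$, and they vanish when the factor is zero. Hence they agree. The second identity follows in the same way, pointwise in $(y,\zeta)$. Theorem \ref{tracethm} now gives $\mathcal U-\mathcal U_0=O(h^\nu)$.

Next, $\pi\mathcal U_0$ is the imaginary part of a holomorphic function with derivative
$$(2\pi)^{-d}\iint\tr\big(W\ell^{-1}+h^r(\ell^{-1}-c^{-1})\big)\,dy\,d\zeta\qquad(t=0).$$
Rotate the radial variable through the angle $\ph_0$, where $\eta\asymp1$, and use Lemma \ref{diss}. The second term is $O(h^r\iint\rho^{-1}\Omega)=O(h^r)$. The first is
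$$\lesssim\iint\sum_n\frac{W_n}{1+W_n}\lesssim\iint\min(w,w^{1/6})\,\Omega\lesssim h^\nu.$$
In the last integral, $h^3\rho^{-6}$ contributes $O(h^{d/2}+h^2)$. The term $h^r\rho^{-\gamma}$ contributes $O(h^r)$ if $d\ge3$, and $O(h^{8/7})$ if $d=2$.

Lemma \ref{taub} therefore applies to both measures, with $E\asymp h^\nu$. For each fixed $s'$,
$$\mathsf m(-\infty,s')=\mathsf m_0(-\infty,0)+O_{s'}(h^\nu).$$
By \eqref{cong}, $\mathsf m_0(-\infty,0)$ is the volume computed in Lemma \ref{volume}. Finally, $h^{-d}\mathsf m(-\infty,s')$ is the number of negative eigenvalues of $1-B-s'\mathbf W$. Since $\mathbf W\gtrsim h^r$, its values at $s'=\pm C|s|$ enclose $n_+(1+sh^r,B)$.
\end{proof}

\section{Spectral asymptotics---the general case}\label{general}
\subsection{Proof of Theorem \ref{main3}}\label{proof3}
Write $\sigma=\psi(h\xi)\sigma+\sigma'$. The function $h^{-1}\psi(\zeta)\sigma(y,\zeta/h)-a$ lies in $S_\infty(h^9\rho^{-10})\subset S_\infty(h^3)$. Thus, in operator norm,
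$$h^{-1}\Op\sigma=\Op_ha+h^{-1}\Op\sigma'+O_\sigma(h^3).$$
All derivatives of $\sigma'$ are $O_\sigma(h^{-2q/5}\jp\xi^{-q})$ in $\mathfrak S$. The proof of \eqref{C2}, with $p=1.1d/q=0.011$, gives
$$n(h^4,\Op\sigma')\le h^{-4p}\|\Op\sigma'\|_p^p=O_\sigma(h^{-0.44d-0.044})=o(h^{\nu-d}).$$

Let $\Pi=\Op_h((1-a')^{1/2})$. For large $\Lambda$ we have $\|\Pi-1\|_\infty\le\frac12$. The symbol of $\Pi-1$ lies in $S_\infty(\rho^{q-1}\jp\zeta^{-q})$, so \eqref{cong} and \eqref{C1} give
$$1-\Op_ha=\Pi\big(1-\Op_hb+O(h^r)\big)\Pi.$$
Congruence preserves the number of negative eigenvalues. By \eqref{fan}, $n_+(h,\Op\sigma)$ therefore lies between the two numbers $n_+(1\pm Ch^r,\Op_hb)$, up to $o(h^{\nu-d})$. Theorem \ref{modelthm} completes the proof.\qed

\subsection{Proof of Theorem \ref{main1}}
Put $g(\xi)=\sum\gamma_j\xi_j/|\xi|$, so that $\qd x=[g(D),x]$. For use in Section \ref{sharp}, we allow a shift $p\in\R^d$. Write $u''=(u_j)_{j>2m}$.

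\begin{lem}\label{symbol}
Let $x\in\mathcal S(\qr)$. Then $T=g(D+p)x-xg(D-p)$ equals $\Op\sigma+S$, where $S$ has rapidly decreasing singular values and $\sigma$ is a classical symbol. Its terms are
$$\sigma_j=\sum_{|\alpha|=j}\frac{\partial^\alpha g(\xi)}{\alpha!}\otimes(-\ii\partial_u)^\alpha x_u\big|_{u=0},$$
where
$$x_u(y)=e^{\ii\langle u,Q+p\rangle}x(y+u''/2)-x(y-u''/2)e^{\ii\langle u,Q-p\rangle}.$$
\end{lem}
\begin{proof}
Let $g_0$ be smooth and equal to $g$ for $|\xi|\ge1$. If $\phi\in C_c^\infty$, then $\phi(D)x$ and $x\phi(D)$ have Schwartz kernels. So replacing $g$ by $g_0$ changes $T$ by an operator $S$ of the stated kind.

Write $g_0(\xi)=\int\hat g_0(u)e^{\ii\langle u,\xi\rangle}du$ in the sense of distributions. Since $e^{\ii\langle u,D\rangle}=e^{\ii\langle u,\hat\xi\rangle}e^{\ii\langle u,Q\rangle}$, the remaining operator has Weyl symbol
$$\sigma=\int\hat g_0(u)e^{\ii\langle u,\xi\rangle}x_u\,du.$$
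The map $u\mapsto x_u\in\mathfrak S$ is smooth, has polynomially bounded derivatives, and vanishes at $u=0$. Expand it by Taylor's formula to order $J$. For $|\xi|\ge1$, the polynomial terms give the $\sigma_j$. For $|\alpha|=J$, the function $u^\alpha\hat g_0$ has $J-d-1$ continuous, rapidly decreasing derivatives. So the remainder and its $\xi$-derivatives are $O(\jp\xi^{d+1-J})$ in $\mathfrak S$. Since $J$ is arbitrary, $\sigma$ is classical.
\end{proof}

As $g$ is odd, $\sigma_1$ is even and $\sigma_2$ is odd. Apply Theorem \ref{main3} to $\left(\begin{smallmatrix}0&\sigma\\\sigma^*&0\end{smallmatrix}\right)$, and remove $S$ by \eqref{fan} with $h'=h^4$. We obtain
\begin{equation}\label{count}
\limsup_{h\to0}h^{-\nu}|h^dn(h,T)-c_0-c_2h^2|\le C(\sigma_1,\sigma_2),\qquad c_0=\kappa_d^d\iint\tr|\sigma_1|^d\,dy\,d\omega.
\end{equation}
For even $d\ge4$, the coefficient $c_2$ equals $(2\pi)^{-d}\iint\re\tr(\sigma_3^*\sigma_1|\sigma_1|^{d-4})$.

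If $p=0$, then $T=\qd x$ and
$$\sigma_1(\omega)=\sum_l\partial_lg(\omega)\otimes\partial_lx=\sum_j\gamma_j\otimes\Big(\partial_jx-\omega_j\sum_l\omega_l\partial_lx\Big).$$
Thus $c_0=\kappa_d^d\tn x^d$, which is positive unless $x=0$. Theorem \ref{main1} follows from \eqref{count} and \eqref{invert}.\qed

\section{Optimality of the remainder}\label{sharp}
By \eqref{invert}, Theorem \ref{main2}(i) amounts to finding $x\ne0$ for which
\begin{equation}\label{false}
h^dn(h,\qd x)=\kappa_d^d\tn x^d+o(h^\nu)
\end{equation}
fails. There are three cases.

\subsection{Nondegenerate $\theta$ and $d\ge4$}
Fix $0\ne x_0\in\mathcal S(\qr)$ and a unit vector $e$. For $K\ge1$, put
\begin{equation}\label{xK}
x_K=(2K)^{-1}U(Ke)x_0U(Ke).
\end{equation}
The operator $\qd x_K$ has the same singular values as $(2K)^{-1}(g(D+Ke)x_0-x_0g(D-Ke))$. By Lemma \ref{symbol}, the symbol of the latter satisfies
$$\sigma_1=\partial_eg\otimes x_0+O(K^{-1}),\qquad\sigma_2=O(1),\qquad\sigma_3=\tfrac16K^2\partial_e^3g\otimes x_0+O(K).$$
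In particular, the constant in \eqref{count} is bounded in $K$.

Let $\vartheta$ be the angle between $\xi$ and $e$, and let primes denote $\partial_e$. On the unit sphere, $\vartheta'=-\sin\vartheta$ and $\vartheta'''=\sin\vartheta\,(8\sin^2\vartheta-6)$. So the vector $\mathbf g=\xi/|\xi|$ satisfies
$$|\mathbf g'|=\sin\vartheta,\qquad\langle\mathbf g''',\mathbf g'\rangle=\vartheta'\vartheta'''-\vartheta'^4=\sin^2\vartheta\,(6-9\sin^2\vartheta).$$
Hence $K^{-2}c_2$ converges to a positive multiple of
$$\int_0^\pi\sin^{2d-4}\vartheta\,(6-9\sin^2\vartheta)\,d\vartheta=\frac{3(5-2d)}{2d-2}\int_0^\pi\sin^{2d-4}\vartheta\,d\vartheta<0.$$
For large $K$, $|c_2|$ exceeds the constant in \eqref{count}, and \eqref{false} fails.

\subsection{Nondegenerate $\theta$ and $d=2$}
We use the angular momentum decomposition familiar from Landau levels (compare \cite{ASS}). For one choice of sign, $D_1\pm\ii D_2$ is a multiple of $Z=\mathsf b+\mathsf a^*$. Here $\mathsf b$ and $\mathsf a$ are annihilation operators on the first and second factors in Section \ref{phase}. With $u=Z|Z|^{-1}$, we have $n(h,\qd x)=2n(h,[u,x])$.

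Let $\mathsf N=\mathsf a^*\mathsf a$, and take $x=\operatorname{diag}(2,1,0,0,\dots)$ in the eigenbasis $(e_j)_{j\ge0}$ of $\mathsf N$. The operator $Z$ maps the eigenspace $\mathsf b^*\mathsf b-\mathsf N=l$ to the eigenspace for $l-1$. For $l\ge1$ it acts there as $Z_l=(l+\mathsf N)^{1/2}+\mathsf a^*$. Thus $[u,x]$ is an orthogonal sum of blocks $[u_l,x]$ of rank at most four, which vanish for $l\le-2$.

Put $\e=l^{-1/2}$ and $1+V=\e^2Z_l^*Z_l$. On finitely supported vectors,
$$\e Z_l=1+\e\mathsf a^*+\tfrac12\e^2\mathsf N+O(\e^4),\qquad V=\e(\mathsf a+\mathsf a^*)+\e^2(2\mathsf N+1)+O(\e^3).$$
For $s\ge-1$ we have $|1-(1+s)^{1/2}(1-\frac s2+\frac38s^2)|\lesssim|s|^3$. The spectral theorem therefore gives, on each $e_j$,
$$u_l=1+\tfrac\e2(\mathsf a^*-\mathsf a)+\tfrac{\e^2}8(3\mathsf a^2-\mathsf a^{*2}-2\mathsf N-1)+O(\e^3).$$
The same argument gives the adjoint expansion for $u_l^*$. Hence, in operator norm,
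$$[u_l,x]=\e A+\e^2B+O(\e^3),\qquad A=\tfrac12[\mathsf a^*-\mathsf a,x],\quad B=\tfrac18[3\mathsf a^2-\mathsf a^{*2},x].$$

The nonzero entries of $A$ are $A_{01}=A_{10}=\frac12$ and $A_{12}=A_{21}=\frac{\sqrt2}2$. So its nonzero singular values are $\frac{\sqrt3}2,\frac{\sqrt3}2$. Since $\tr A^*B=0$, first-order perturbation theory shows that the two largest singular values of the block are $\frac{\sqrt3}2\e\pm\beta\e^2+O(\e^3)$ for some constant $\beta$. Together they contribute $\frac32h^{-2}+O(1)$ to $n(h,[u,x])$.

The other two singular values are $O(1/l)$. In the upper $3\times3$ corner of $B$, the only nonzero entries are $B_{02}=-\frac{3\sqrt2}4$ and $B_{20}=-\frac{\sqrt2}4$. So that corner of $A+\e B+O(\e^2)$ has determinant $-\e/2+O(\e^2)$, and the third singular value of the block is $\gtrsim1/l$. Consequently,
$$n(h,\qd x)-3h^{-2}\asymp h^{-1},$$
and \eqref{false} fails.

\subsection{Degenerate $\theta$}
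Here we produce large clusters of eigenvalues. We use the Bohr--Sommerfeld rule \cite{HR,CdV} in the following form. Let a real symbol on $\R^2$ have an expansion $p_0+\hbar^2p_2+\cdots$ in functions that are bounded with all derivatives, and let $p_0\to0$ at infinity. Let $I\subset(0,\infty)$ be a compact interval of regular values of $p_0$ with nonempty connected level sets. If $E\in I$ and the area of $\{p_0>E\}$ is $2\pi\hbar(n+\frac12)$ with $n$ an integer, then the $\hbar$-Weyl quantization has an eigenvalue $E+O(\hbar^2)$, uniformly in $E$.

Write $D=(D',D_d)$. For real $f\in C_c^\infty(\R)$ and $t\in\R^{d-1}\setminus\{0\}$, consider the self-adjoint Hilbert--Schmidt operator $T_0(t)=\ii[g(t,D_d),f(\hat y_d)]$ in the last variable.

\begin{lem}\label{flat}
There exist $f$, $\alpha>0$ and an interval $I\subset(0,\infty)$ with the following property. If $h=\alpha/(2\pi(n+\frac12))$, with $n$ a large integer, and $h|t|\in I$, then $T_0(t)$ has an eigenvalue $h+O(h^3)$.
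\end{lem}
\begin{proof}
Let $\phi(b)=\e^{-1}\phi_0(b/\e)$, where $\phi_0$ is a smooth probability density supported in $[1,2]$. For a small fixed $\e$, the function
$$\varrho(s)=s^{-2}\Big((1-s)^{-1/2}-\int\phi(b)b^{3/2}(b-s)_+^{-1/2}\,db\Big)$$
is smooth and positive on $(0,1)$. Choose $f\in C_c^\infty$ so that, for $\e/4\le s<1$, the set $\{f'>s\}$ is the centred interval of length $\int_s^1\varrho$. The substitution $s=1-\varsigma^2$ shows that this prescription is smooth at the maximum of $f'$. Outside the prescribed region we arrange that $\int f'=0$.

We have
$$\int_E^b(s-E)^{1/2}(b-s)^{-1/2}s^{-2}\,ds=\tfrac\pi2(b-E)E^{-1/2}b^{-3/2}.$$
Let $p_0=f'(y)/(1+\xi^2)$ and $E\in I=[\e/2,3\e/4]$. The level set $\{p_0=E\}$ is a regular closed curve, and the area it encloses is
$$2E^{-1/2}\int_E^1(s-E)^{1/2}\varrho(s)\,ds=\frac\alpha E,\qquad\alpha=\pi\Big(1-\int b\,\phi(b)\,db\Big).$$

The matrices $\sum_{j<d}\gamma_jt_j/|t|$ and $\gamma_d$ are anticommuting involutions. So each singular value of $[u,f]$, where $u=e^{\ii\arctan(D_d/|t|)}$, is an eigenvalue of $T_0(t)$. These are also the singular values of the self-adjoint operator $u^{1/2}fu^{-1/2}-u^{-1/2}fu^{1/2}$. With $\hbar=1/|t|$, its Weyl symbol is odd in $\hbar$ and equals $\hbar(p_0+\hbar^2p_2+\cdots)$. For $E=h|t|$ we have $\alpha/E=2\pi\hbar(n+\frac12)$, so the Bohr--Sommerfeld rule applies.
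\end{proof}

We now cut off in the first $d-1$ directions. Let $\mathcal H=\mathsf N+\sum_{2m<j<d}\hat y_j^2$, where $\mathsf N$ is the number operator on $L_2(\R^m)$. Take a smooth function $0\le\phi\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For large $K$, put
$$x_1=\phi(\mathcal H/K^2),\qquad x_2=\phi(\mathcal H/(4K^2)),\qquad x=x_2f(\hat y_d).$$
The $x_i$ are Schwartz elements in dimension $d-1$. Their first derivatives have norm $O(1/K)$ and supports of trace $O(K^{d-1})$. Therefore
$$\|x_1\|_{L_2}^2\asymp K^{d-1},\qquad\|\partial_jx_1\|_{L_2}\lesssim K^{-1}\|x_1\|_{L_2},\qquad\tn x^d\lesssim K^{d-1}.$$
Also $(1-x_2)\partial^\beta x_1=0$ for $|\beta|\le2$.

Let $h$ be as in Lemma \ref{flat}. For $h|t|\in I$, let $\Pi(t)$ be the spectral projection of $T_0(t)$ for $[h-Ch^3,h+Ch^3]$, with $C$ the constant from the lemma. Put $\Pi(t)=0$ for the other $t$. Then $\Theta=\int\Tr\Pi(t)\,dt$ is finite and $\gtrsim h^{1-d}$. The kernel of $x_1$ has modulus $|f_1(t-t')|$ with $f_1\in\mathcal S(\R^{d-1})$. Hence the contraction $A=x_1\Pi(D')$ satisfies $\|A\|_2^2\asymp K^{d-1}\Theta$.

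The bound $\|[F(D_d),f]\|_\infty\lesssim_f\|F'\|_\infty$ gives $\|\nabla T_0(t)\|_\infty\lesssim|t|^{-2}$. Computing Hilbert--Schmidt norms from kernels, we get
$$\|(T_0(D')-h)A\|_2\le\Big(Ch^2\sum_j\|\partial_jx_1\|_{L_2}+O_K(h^3)\Big)\Theta^{1/2}.$$
Next, $(\ii\qd x-T_0(D'))A=\ii f(1-x_2)g(D)x_1\Pi(D')$. Taylor's formula for $g(t,D_d)$ at $t=t'$ shows that, in Hilbert--Schmidt norm,
$$g(D)x_1\Pi(D')=\sum_{|\beta|\le2}\frac{\partial^\beta x_1}{\beta!}(\partial^\beta g)(D)\Pi(D')+O_K(h^3\Theta^{1/2}).$$
The sum is annihilated by $1-x_2$. So, for small $h$,
$$\|(\ii\qd x-h)A\|_2\le C_1K^{-1}h^2\|A\|_2,$$
with $C_1$ independent of $K$.

Let $\Pi'$ be the spectral projection of the self-adjoint operator $\ii\qd x$ for the interval $|\lambda-h|\le2C_1h^2/K$. Then
$$\operatorname{rank}\Pi'\ge\|\Pi'A\|_2^2\ge\tfrac34\|A\|_2^2\gtrsim K^{d-1}h^{1-d}.$$
On the other hand, \eqref{false} with $\nu=1$ would give $\operatorname{rank}\Pi'\le(CK^{d-2}+o(1))h^{1-d}$. This is impossible for large $K$, which completes the proof of Theorem \ref{main2}(i).

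\subsection{Proof of Theorem \ref{main2}(ii)}
Suppose that the difference is $O(\e_n)$ for every $x$ in the Banach space $L_\infty(\qr)\cap\dot W^1_d(\qr)$. It depends continuously on $x$ for each $n$. By Baire's theorem, it is bounded by $C\e_n$ on some ball, with centre $x_*$.

The elements \eqref{xK} are bounded in this space, $\|x_K\|_\infty\to0$, and $\tn{x_K}$ has a positive limit as $K\to\infty$. Fix $s>0$ so small that all $x_*\pm sx_K$ lie in the ball. For each $n$, we have $\mu(n,\qd(x_*\pm sx_K))\to\mu(n,\qd x_*)$. Hence
$$\limsup_{K\to\infty}\kappa_d\big|\,\tn{x_*\pm sx_K}-\tn{x_*}\,\big|\le2C\e_n.$$
Letting $n\to\infty$ gives $\tn{x_*\pm sx_K}\to\tn{x_*}$. This contradicts Clarkson's inequality
$$\tn{x_*+sx_K}^d+\tn{x_*-sx_K}^d\ge2\tn{x_*}^d+2s^d\tn{x_K}^d,$$
and the proof is complete.\qed

\end{document}
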